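\documentclass{amsart}
\usepackage{amscd,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\newcommand{\sch}{\mathrm{Sch}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
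\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\sS}{{\mathsf S}}
\newcommand{\sT}{{\mathsf T}}

\begin{document}

\title{Moduli of stable objects via projection from a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Inaba's theorem that the semistable objects
defined by a strict ample sequence have a projective coarse moduli scheme.
Projection from a point and an induction on hyperplane sections replace
Langer's boundedness theorem and the Le Potier--Simpson estimate.
The proof works over any noetherian base.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a noetherian scheme, $\cD$ a fibered triangulated category
over $S$ and $\cL=\{L_n\}_{n\geq 0}$ a strict ample sequence in $\cD$.
The basic example is the derived category of a flat projective
$S$-scheme, with $L_n=\cO(-n)$.
A numerical polynomial $P$ determines the functor
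\[
 \overline{\cM}(T)=\left\{E\in\cD_T \;\middle|\;
 \begin{array}{l}
 \text{the geometric fibers of $E$ are $\cL$-semistable}\\
 \text{with Hilbert polynomial $P$}
 \end{array}\right\}\Big/\sim,
\]
where $\sim$ is $S$-equivalence in families.
M.~Inaba proves in \cite[Theorems 4.4 and 4.8]{inaba} that
$\overline{\cM}$ has a coarse moduli scheme, in which the stable objects
have an open coarse moduli scheme, and that the former is projective
if $S$ is of finite type over a universally Japanese ring.
He translates the objects into modules over a sheaf of algebras on a
projective bundle, and these into representations of a quiver with three
vertices.

Other constructions for sheaves and modules are given by C.~Simpson in
\cite{simpson} (see \cite{langer-lie} for mixed characteristic) and by
L.~\'Alvarez-C\'onsul and A.~King in \cite{A-K}.
In all of them the main work lies in two estimates.
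The first is the boundedness of semistable sheaves, which A.~Langer proves
in \cite{langer} by studying Frobenius pull-backs.
The simplest proof known to us is his later one \cite{langer-simple}.
It obtains Bogomolov's inequality on projective space by inductions on
dimension and rank with changes of polarization, deduces a restriction
theorem, and ends with a reduction due to M.~Maruyama.
The second estimate bounds the sections of all subsheaves of a semistable
sheaf (compare \cite[Lemma 4.5]{inaba}).
It is usually derived from the Le Potier--Simpson inequality, whose proof
in mixed characteristic is in \cite{langer-mixed}.

In this paper we prove Inaba's theorem without any of these results
(Theorem \ref{thm:exists} and Theorem \ref{thm:projective}).
Two lemmas about a torsion free sheaf $F$ on $\PP^d$ take their place.
Lemma \ref{lem:point} says that if $F$ has no subsheaf of positive degree,
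then its summands on a general line have degree at most $\sqrt{2c_2(F)}$.
The proof is one computation on the blow-up of a point, with no induction
and no assumption on the characteristic.
Lemma \ref{lem:gap} says that, once these degrees are bounded, a strict
upper bound for the Hilbert polynomial of $F$ also bounds its Hilbert
function from a uniform point on.
Together they give boundedness, the comparison with GIT semistability,
the openness of semistability and the chain condition needed for
semistable reduction.
Apart from textbook facts on coherent sheaves, we use only Quot schemes
and general GIT.
Since the finiteness of GIT quotients is now known over any noetherian
base \cite{alper}, the Japanese hypothesis is not needed.

Several ideas are borrowed.
The passage to modules is Inaba's \cite[Proposition 3.9]{inaba}; we give a
shorter version of his proof.
For $d=2$ the computation in Lemma \ref{lem:point} is essentially the one
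that Langer makes on a pencil of hyperplanes in
\cite[Theorem 3.1]{langer}.
The new point is that the lines through a point, used instead of a pencil,
treat every $d$ in one step.
Lemma \ref{lem:gap} extends D.~Mumford's argument
\cite[Lecture 14]{mumford} from equal to unequal Hilbert polynomials, and
its part (2) is a case of Kleiman's criterion; see \cite{B-R} for other
bounds in terms of the splitting type.
The finite projection to $\PP^d$ goes back to J.~Le Potier and Simpson,
the linearization is Simpson's, and the slope argument in
Lemma \ref{lem:slope} is familiar from Higgs bundles \cite{nitsure}.
Stability is expressed by an additive function, as in \cite{king} and
\cite[\S7.3]{AHH}.
As in \cite{inaba} and \cite{A-K}, properness comes from the elementary
transforms of S.~Langton \cite{langton}; we include a complete proof.

\section{Conventions on fibered triangulated categories}

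Let $(\sch/S)$ be the category of noetherian $S$-schemes.
We recall what we need from \cite[Definitions 2.1 and 2.2]{inaba}.

\begin{definition}\label{def:fibered}
A fibered triangulated category is a fibered category
$p:\cD\to(\sch/S)$ with triangulated fibers $\cD_U$ and exact pull-back
functors $E\mapsto E_V$.
We always assume the base change property, which provides the following.
\begin{enumerate}
\item A bi-exact functor $\mathbf{R}\Hom_p$ from
 $\cD_U^{\mathrm{op}}\times\cD_U$ to the bounded below derived category of
 coherent sheaves on $U$, with a functorial identification
 $\Hom(\cO_U,\mathbf{R}\Hom_p(E,F))=\Hom(E,F)$.
 Its cohomology sheaves are written $R^i\Hom_p(E,F)$.
\item For $E,F\in\cD_U$, a bounded below complex of vector bundles on $U$
 whose pull-back along any $V\to U$ represents
 $\mathbf{R}\Hom_p(E_V,F_V)$, compatibly with the pull-back of morphisms.
\item A tensor product of objects of $\cD_U$ with perfect complexes on
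 $U$, which commutes with pull-back.
 As usual $E\otimes\cO_U$ is identified with $E$, so tensoring with a line
 bundle does not change $E$ locally on $U$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:base-change}
Call $U\in(\sch/S)$ \emph{small} if it is affine and maps into an affine
open subset of $S$.
The small open subsets form a basis of any scheme in $(\sch/S)$.
Over a small $U$ the complex in (2) computes
$\Ext^i(E,F):=\Hom(E,F[i])$, so the usual results on cohomology and base
change apply.
\begin{itemize}
\item[(a)] The set of $s\in U$ with $\Ext^i(E_s,F_s)=0$ is open.
 If it is all of $U$, then $\Ext^i(E,F)=0$.
\item[(b)] If $\Ext^i(E_s,F_s)=0$ for all $s$ and all $i\neq0$, then
 $\Hom(E,F)$ is projective and commutes with base change.
\item[(c)] If the complex can be taken bounded, $\Hom(E,F)$ is projective
 and $\Ext^i(E,F)=0$ for $i\neq0$, then the hypothesis of (b) holds.
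\end{itemize}
\end{remark}

\section{Strict ample sequence and modules}

We write $L_n$ also for any pull-back of $L_n$.

\begin{definition}[{\cite[Definition 3.1]{inaba}}]\label{def:ample}
Objects $L_n\in\cD_S$ $(n\geq0)$ form a strict ample sequence $\cL$ when
the following hold.
\begin{enumerate}
\item For $N>n$ and $s\in S$, the groups $\Ext^i((L_N)_s,(L_n)_s)$ with
 $i\neq0$ vanish.
\item For $n\geq m\geq 0$ and $k\geq0$ there are isomorphisms $\theta_k$
 from $R^0\Hom_p(L_n,L_m)$ to $R^0\Hom_p(L_{n+k},L_{m+k})$ which respect
 composition and satisfy $\theta_k\theta_l=\theta_{k+l}$.
 Thus the sheaves $A_n=R^0\Hom_p(L_n,L_0)$ form a graded $\cO_S$-algebra
 $A$, with $ab=a\circ\theta_n(b)$ for $a\in A_n$.
\item Some subbundle $V_1\subset A_1$ is central in $A$ and satisfies
 $V_1A_{n-1}=A_n$ for $n\gg0$.
\item Let $E\in\cD_U$. For each $n$, one bounded complex of vector bundles
 represents $\mathbf{R}\Hom_p(L_n,E)$ after every base change.
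 There are integers $n_0$ and $N_0(n)$ such that the composition map
 \[
  \Hom((L_N)_s,(L_n)_s)\otimes\Ext^i(L_n,E_s)\longrightarrow\Ext^i(L_N,E_s)
 \]
 is onto for $n\geq n_0$, $N\geq N_0(n)$, all $i$ and all $s\in U$.
\item Let $E\in\cD_U$ and fix $i$. Suppose that for $n\gg0$ the groups
 $\Ext^i(L_n,E_s)$ vanish for all $s\in U$.
 Then there is a morphism $E\to F$ such that, for each $j$ and $n\gg0$,
 the sheaf $R^j\Hom_p(L_n,F)$ is zero if $j\leq i$, and
 $R^j\Hom_p(L_n,E)$ maps isomorphically to it if $j>i$.
\item Let $E,F\in\cD_U$. Suppose that $R^i\Hom_p(L_n,E)$ for each $i\geq0$,
 and $R^i\Hom_p(L_n,F)$ for each $i<0$, vanish for $n\gg0$.
 Then $\Hom(E,F)=0$.
\end{enumerate}
\end{definition}

By (1), $A_n$ is locally free and commutes with base change for $n>0$.
By (3), $A$ is finite over $\Sym V_1$.
So $A$ defines a coherent algebra $\cA$ on $\Proj\Sym V_1$, flat over $S$.
A \emph{module over $U$} will mean a coherent right $\cA_U$-module, and it
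is called flat if it is flat over $U$.
An object $E\in\cD_U$ is called \emph{flat} if, for each $s\in U$ and
$i\neq0$, we have $\Ext^i(L_n,E_s)=0$ for $n\gg0$.

\begin{lemma}\label{lem:flat}
Let $U$ be small. An object $E\in\cD_U$ is flat if and only if
$\Hom(L_n,E)$ is projective for $n\gg0$ and each $\Ext^i(L_n,E)$ with
$i\neq0$ vanishes for $n\gg0$.
In this case one bound on $n$ serves for all $i$ and $s$, and beyond it
$\Hom(L_n,E)$ commutes with base change.
\end{lemma}

\begin{proof}
By (4), if $n\geq n_0$ and $\Ext^i(L_n,E_s)=0$, then $\Ext^i(L_N,E_s)=0$
for all $N\geq N_0(n)$.
The complex for $n=n_0$ is bounded, so for $N\geq N_0(n_0)$ only a fixed
finite set of degrees $i$ can contribute, on the fibers and hence over $U$.
Sufficiency now follows from Remark \ref{rem:base-change} (c).
If $E$ is flat, the vanishing at $s$ for one large $n$ spreads to a
neighborhood of $s$, and there to all large $N$.
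Finitely many such neighborhoods cover $U$, and we conclude by
Remark \ref{rem:base-change} (a) and (b).
\end{proof}

Let $U$ be small and $E\in\cD_U$ flat.
The graded right $A_U$-module $\bigoplus_n\Hom(L_n,E)$ is finitely
generated, by (4) and Nakayama's lemma.
Its sheaf $\Psi(E)$ is a flat module over $U$, it commutes with base change
between small schemes, and Serre's theorem gives
\begin{equation}\label{eq:serre}
 \Hom(L_n,E)=H^0(\Psi(E)(n))\qquad(n\gg0).
\end{equation}
We have $\Psi(L_n)=\cA_U(-n)$, and $\Psi$ takes distinguished triangles of
flat objects to short exact sequences.

\begin{proposition}\label{prop:equivalence}
For small $U$, the functor $\Psi$ is an equivalence from flat objects of
$\cD_U$ to flat modules over $U$.
\end{proposition}

\begin{proof}
Let $E,F$ be flat. For $n\gg0$ choose a finite sum $L$ of copies of $L_n$
and a morphism $L\to E$ with $\Psi(L)\to\Psi(E)$ onto.
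In the distinguished triangle $K\to L\to E$ the object $K$ is flat by
Lemma \ref{lem:flat}, so $\Hom(K[1],F)=0$ by (6).
We obtain a commutative diagram with exact rows
\[
\begin{CD}
 0@>>>\Hom(E,F)@>>>\Hom(L,F)@>>>\Hom(K,F)\\
 @. @VVV @VVV @VVV\\
 0@>>>\Hom(\Psi E,\Psi F)@>>>\Hom(\Psi L,\Psi F)@>>>\Hom(\Psi K,\Psi F).
\end{CD}
\]
The middle arrow is bijective by \eqref{eq:serre}, so the left one is
injective. This holds for every pair of flat objects, so the right arrow is
injective too. Hence the left one is bijective.

Let $\cE$ be a flat module. By what we have just proved, there is a complex
$C^{-2}\to C^{-1}\to C^0$ of finite sums of the $L_n$ with an exact sequence
\[
 \Psi(C^{-2})\longrightarrow\Psi(C^{-1})\longrightarrow\Psi(C^0)
 \longrightarrow\cE\longrightarrow0.
\]
Extend $C^{-1}\to C^0$ to $\Cone(C^{-2}\to C^{-1})\to C^0$, and let $B$ be
the cone of this extension.
For $n\gg0$, the long exact sequences and (1) identify $\Ext^*(L_n,B)$ with
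the cohomology of $\Hom(L_n,C^\bullet)$, over $U$ and over each point of $U$.
Moreover $\Hom(L_n,C^\bullet)\to H^0(\cE(n))\to0$ is an exact sequence of
projective modules, so it stays exact after base change.
Thus $\Ext^{-1}(L_n,B_s)=0$ for $n\gg0$ and all $s$.
Let $B\to E$ be given by (5) with $i=-1$.
For $n\gg0$, the group $\Ext^j(L_n,E)$ is $H^0(\cE(n))$ if $j=0$ and zero
otherwise.
So $E$ is flat by Lemma \ref{lem:flat}, and $C^0\to E$ induces
$\cE\cong\Psi(E)$.
\end{proof}

From now on $k$ denotes an algebraically closed field, which is allowed to
vary, and $P_\cE(t)=\chi(\cE(t))$.
The Hilbert polynomial of a flat object $E\in\cD_k$ is $P_E:=P_{\Psi(E)}$;
it equals $\dim\Hom(L_n,E)$ at $n\gg0$.
Polynomials are ordered by their values at large arguments.

\begin{definition}[{\cite[Definition 3.10]{inaba}}]
A flat object $E\in\cD_k$ is $\cL$-semistable if
\[
 P_F(m)/P_F(n)\leq P_E(m)/P_E(n)\qquad(n\gg m\gg0)
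\]
whenever $F\neq0$ is flat and $F\to E$ is a non-isomorphism which is
injective on $\Hom(L_n,-)$ for $n\gg0$.
It is $\cL$-stable if these inequalities are strict.
\end{definition}

Fix a numerical polynomial $P=rt^d/d!+\cdots$ with $r>0$.
(If $P=0$, the moduli schemes below are $S$ by
Proposition \ref{prop:equivalence}; if $P<0$, they are empty.)
For a module $\cF$ over $k$ of dimension at most $d$, let $r(\cF)/d!$ be
the coefficient of $t^d$ in $P_\cF$, and put
\[
 \delta(\cF):=P_\cF-\frac{r(\cF)}{r}\,P\in\mathbf{Q}[t].
\]
This is additive in exact sequences.
We call $\cE$ \emph{semistable} if $\delta(\cE)=0$ and $\delta\leq0$ on its
submodules, and \emph{stable} if in addition $\cE\neq0$ and $\delta<0$ on
its nonzero proper submodules.

\begin{remark}
For a flat object $E$ with $P_E$ a positive multiple of $P$, the
$\cL$-(semi)stability of $E$ is the (semi)stability of $\Psi(E)$.
Indeed, the test objects $F$ correspond to the nonzero proper submodules
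$\cF$. The number $P_\cF(m)-P(m)P_\cF(n)/P(n)$ is zero if $\delta(\cF)=0$,
and it tends to $\delta(\cF)(m)$ as $n\to\infty$.
So for $n\gg m\gg0$ it has the sign of $\delta(\cF)$.

By additivity, the image of a map of semistable modules has $\delta=0$.
Hence the semistable modules form an abelian category, in which $\cE$ has
length at most $r(\cE)$ and the simple objects are the stable modules.
Two of them are \emph{$S$-equivalent} if they have the same
Jordan--H\"older factors.
\end{remark}

\section{Torsion free sheaves on projective space}

For an integer $a$ we consider two classes of torsion free sheaves $F$ of
rank at most $r$ on $\PP^d_k$, for all $k$ at once:
\begin{itemize}
\item $F\in\sT_d(a)$ if every nonzero subsheaf of $F$ has slope at most $a$;
\item $F\in\sS_d(a)$ if $H^0(F|_\ell(-a-1))=0$ for some line $\ell$ along
 which $F$ is locally free.
\end{itemize}
For $d=0$ only the condition on the rank is imposed.
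The condition on $\ell$ is open, and every torsion free sheaf is locally
free along a general line.
In particular $\sS_d(a)$ is closed under taking subsheaves.
We identify classes on $\PP^d$ with their degrees.

\begin{lemma}\label{lem:point}
Let $d\geq2$ and let $F\in\sT_d(0)$ have rank $\rho\geq1$.
Then $F$ is locally free along a line $\ell$ with
$F|_\ell\cong\bigoplus_{i=1}^\rho\cO_\ell(a_i)$, $a_1\geq\dots\geq a_\rho$
and
\[
 a_1^2+\dots+a_{\rho-1}^2\leq 2c_2(F).
\]
In particular $F\in\sS_d(b)$ for every integer $b\geq\sqrt{2c_2(F)}$.
\end{lemma}

\begin{proof}
Let $\beta:Y\to\PP^d$ be the blow-up of a point $x$ at which $F$ is locally
free. Then $\beta^*F$ is torsion free and $\ch(\beta^*F)=\beta^*\ch(F)$.
The lines through $x$ are the fibers of a $\PP^1$-bundle $Y\to\PP^{d-1}$.
Let $h$ and $f$ be the pull-backs of the hyperplane classes of $\PP^d$ and
$\PP^{d-1}$. They generate $\mathrm{Pic}(Y)$, the exceptional divisor has
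class $h-f$, and
\[
 h^2f^{d-2}=hf^{d-1}=1,\qquad f^d=0.
\]
On the generic fiber, write $\beta^*F$ as $\bigoplus\cO(a_i)$ with
$a_1\geq\dots\geq a_\rho$. This splitting extends over an open subset of
$\PP^{d-1}$, and we take for $\ell$ a closed fiber over this subset.

Let $F_j\subset\beta^*F$ be the saturated subsheaf which restricts to the
sum of the first $j$ summands on the generic fiber.
Being torsion free of rank one, $F_i/F_{i-1}$ is of the form $I_i(D_i)$,
where the ideal $I_i$ defines a subscheme of codimension at least two and
$D_i=a_i(h-f)+e_if$ for some integer $e_i$.
Away from the exceptional divisor $F_j$ is a subsheaf of $F$, and it extends
across $x$ to a subsheaf of degree $s_j:=e_1+\dots+e_j$.
Hence $s_j\leq0$, $s_\rho=c_1(F)$ and
\[
 \sum_i a_ie_i=\sum_{j<\rho}(a_j-a_{j+1})s_j+a_\rho s_\rho\leq a_\rho c_1(F).
\]
Now $\ch_2(I_i(D_i))$ is $D_i^2/2$ minus an effective cycle, and $f$ is base
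point free. Intersecting with $f^{d-2}$, we get
\[
 2\ch_2(F)\leq\sum_iD_i^2f^{d-2}=\sum_i(2a_ie_i-a_i^2)
 \leq2a_\rho c_1(F)-\sum_ia_i^2.
\]
Therefore
$2c_2(F)=c_1(F)^2-2\ch_2(F)\geq(c_1(F)-a_\rho)^2+\sum_{i<\rho}a_i^2$.
For the last assertion, note that $a_1=c_1(F)\leq0$ if $\rho=1$.
\end{proof}

Recall that $F$ is $N$-regular if $H^i(F(N-i))=0$ for all $i>0$.
Then for $n\geq N$ the sheaf $F$ is $n$-regular, $F(n)$ is globally
generated, and $H^0(F(n))\otimes H^0(\cO(1))\to H^0(F(n+1))$ is onto
\cite[Lemma 1.7.2]{H-L}.

\begin{lemma}\label{lem:gap}
Given $a$ and $Q\in\mathbf{Q}[t]$, there is an integer $N$ such that for
every $F\in\sS_d(a)$:
\begin{enumerate}
\item if $P_F<Q$, then $h^0(F(n))<Q(n)$ for all $n\geq N$;
\item if $P_F=Q$, then $F$ is $N$-regular.
\end{enumerate}
Moreover, any nonempty set of Hilbert polynomials of members of $\sS_d(a)$
has a greatest element.
\end{lemma}

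\begin{proof}
We use induction on $d$. For $d=0$ everything follows from
$P_F=h^0(F(n))\in\{0,\dots,r\}$.
Let $d\geq1$ and write $\Delta Q(t)=Q(t)-Q(t-1)$.
Embed $F$ in a sum of line bundles. A general hyperplane $H$ contains no
associated point of the cokernel, so $F_H:=F|_H$ is torsion free, and
$F_H\in\sS_{d-1}(a)$. The sequences
\[
 0\longrightarrow F(n-1)\longrightarrow F(n)\longrightarrow F_H(n)
 \longrightarrow0
\]
give $P_{F_H}=\Delta P_F$ and
\begin{equation}\label{eq:step}
 h^0(F(n))-h^0(F(n-1))\leq h^0(F_H(n)).
\end{equation}
A section of $F(-a-1)$ vanishes on a general line, so it is zero.
Summing \eqref{eq:step}, we obtain by induction on $d$
\begin{equation}\label{eq:crude}
 h^0(F(n))\leq r\,h^0(\cO_{\PP^d}(n+a)).
\end{equation}

Let $N'$ be the integer for $\sS_{d-1}(a)$ and $\Delta Q$, and put
$\varphi(n)=h^0(F(n))-Q(n)$.
The values of $\varphi$ have bounded denominators, and $\varphi(N')$ is
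bounded above independently of $F$ by \eqref{eq:crude}.
Suppose $P_F\leq Q$, so that $\Delta P_F\leq\Delta Q$.

If $\Delta P_F<\Delta Q$, then \eqref{eq:step} and the induction hypothesis
show that $\varphi$ is strictly decreasing for $n\geq N'$.
So it is negative from a point independent of $F$.

If $\Delta P_F=\Delta Q$, then $F_H$ is $N'$-regular.
For $i\geq2$ and $n\geq N'-i$ the map $H^i(F(n))\to H^i(F(n+1))$ is
injective, so Serre vanishing gives
\begin{equation}\label{eq:higher}
 H^i(F(n))=0\qquad(i\geq2,\ n\geq N'-i).
\end{equation}
For $n\geq N'$ we thus have $\varphi(n)=h^1(F(n))-\gamma$, where
$\gamma=Q-P_F\geq0$ is a constant.
In this range $H^1(F(n-1))\to H^1(F(n))$ is onto, and it is bijective
exactly when $H^0(F(n))\to H^0(F_H(n))$ is onto.
By the regularity of $F_H$, the latter condition passes from $n$ to $n+1$.
Hence $h^1(F(n))$ decreases strictly until it is zero, and $\varphi$
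decreases strictly until it is $-\gamma$.
So, from a point independent of $F$, we have $\varphi(n)<0$ if $\gamma>0$
and $h^1(F(n))=0$ if $\gamma=0$. This proves (1) and (2).

For the last assertion, the induction hypothesis lets us keep only the
members for which $\Delta P_F$ is greatest.
Their Hilbert polynomials differ by constants.
Take one of them as $Q$. By \eqref{eq:higher}, which used only
$\Delta P_F=\Delta Q$, the integers $P_F(N')$ are at most $h^0(F(N'))$.
By \eqref{eq:crude} they attain a maximum.
\end{proof}

\begin{proposition}\label{prop:T}
Fix an integer $a$.
\begin{enumerate}
\item The members of $\sT_d(a)$ with a given Hilbert polynomial lie in a
 single class $\sS_d(b)$.
\item Any nonempty set of Hilbert polynomials of members of $\sT_d(a)$ has
 a greatest element.
\end{enumerate}
\end{proposition}

\begin{proof}
For $d\leq1$ we have $\sT_d(a)=\sS_d(a)$.
Let $d\geq2$; after a twist, $a=0$.
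By Riemann--Roch, $P_F=\sum_j\ch_j(F)\,\partial_t^{\,j}\binom{t+d}{d}$.
So $P_F$ determines $(\ch_0,\ch_1,\dots)$, and the order on Hilbert
polynomials is the lexicographic order on these sequences.
Now (1) follows from Lemma \ref{lem:point}.
For (2), keep the members of largest rank and, among them, those of largest
degree (degrees are at most $0$). Fix one of these, $F_0$.
Those with $P_F\geq P_{F_0}$ have $c_2(F)\leq c_2(F_0)$, so they lie in one
class $\sS_d(b)$, and Lemma \ref{lem:gap} applies.
\end{proof}

\section{Construction of the moduli space}

\begin{definition}[{\cite[Definition 4.1]{inaba}}]\label{def:functor}
For $T\in(\sch/S)$, consider the flat objects $E\in\cD_T$ whose geometric
fibers are $\cL$-semistable with Hilbert polynomial $P$.
A \emph{graded object} of $E$ is a sum $\bigoplus_j\Cone(E_{j-1}\to E_j)$,
where $0=E_0\to\dots\to E_l=E$ is a chain of flat objects, the maps are
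injective on $\Hom(L_n,-)$ in every fiber for $n\gg0$, and the geometric
fibers of the cones are $\cL$-stable with Hilbert polynomials proportional
to $P$.
The set $\overline{\cM}(T)$ is obtained by identifying $E$ and $E'$ whenever
they, or graded objects of them, are isomorphic up to a line bundle on $T$.
The set $\cM(T)$ consists of those $E$ whose geometric fibers are
$\cL$-stable, up to isomorphism and line bundles on $T$.
\end{definition}

Let $\cE$ be a module over $k$ of dimension at most $d$.
Any $d+1$ linear forms without a common zero on its support define a finite
morphism $\tau$ from the scheme-theoretic support to $\PP^d$.
The functor $\tau_*$ is exact and $H^i(\cE(n))=H^i((\tau_*\cE)(n))$.
So $\tau_*\cE$ has rank $r(\cE)$, and it has the same Hilbert polynomial and
regularity as $\cE$.
The largest subsheaf $\cE_{\mathrm{tor}}\subset\cE$ of dimension less than
$d$ is a submodule, $\tau_*(\cE/\cE_{\mathrm{tor}})$ is torsion free, and
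$\delta(\cE_{\mathrm{tor}})>0$ unless $\cE_{\mathrm{tor}}=0$.
For $d\geq1$, let $\mu$ be the slope on $\PP^d$ which corresponds to the
Hilbert polynomial $P$. If $r(\cE)>0$ and $\delta(\cE)\leq0$, then
$\tau_*\cE$ has slope at most $\mu$.

\begin{lemma}\label{lem:slope}
There is an integer $a$ such that $\tau_*\cE\in\sT_d(a)$ whenever
$r(\cE)\leq r$ and $\delta\leq0$ on all submodules of $\cE$.
\end{lemma}

\begin{proof}
We may assume $d\geq1$ and $\cE\neq0$.
Since $\cE_{\mathrm{tor}}=0$, the sheaf $F=\tau_*\cE$ is torsion free.
Let $F_1\subset\dots\subset F_l=F$ be its slope Harder--Narasimhan
filtration, with slopes $\mu_1>\dots>\mu_l$.
Choose $c\geq1$ such that the algebra $A$ is generated in degrees at most
$c$. Let $j$ be the first index with $\mu_j-\mu_{j+1}>c$, or $j=l$ if there
is none.
An element of $A_i\otimes k$ acts as a map $F\to F(i)$, and for $i\leq c$
the induced map $F_j\to(F/F_j)(i)$ is zero by comparison of slopes.
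So $\bigoplus_{n\geq0}H^0(F_j(n))$ is an $A_k$-submodule of
$\bigoplus_{n\geq0}H^0(\cE(n))$, and it defines a submodule of $\cE$ with
the Hilbert polynomial of $F_j$.
Hence $\mu_j\leq\mu$ and $\mu_1\leq\mu+(r-1)c$.
\end{proof}

\begin{proposition}\label{prop:sections}
There are integers $n\geq n_0$ with $P(n)>0$ such that the following hold
for every $k$ and every module $\cE$ over $k$ with Hilbert polynomial $P$.
\begin{enumerate}
\item If $\cE$ is semistable, then it is $n_0$-regular and each submodule
 $\cF$ satisfies $h^0(\cF(n))\leq r(\cF)P(n)/r$, with equality only if
 $\delta(\cF)=0$.
\item If $\cE$ is $n_0$-regular and not semistable, then it has a quotient
 $\cC$ with $h^0(\cC(n))<r(\cC)P(n)/r$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $d=0$ we have $\delta=0$ identically and the assertions are clear.
Let $d\geq1$.
By Lemma \ref{lem:slope} and Proposition \ref{prop:T} (1), the sheaves
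$\tau_*\cE$ with $\cE$ semistable lie in one class $\sS_d(b)$, and so do
their subsheaves $\tau_*\cF$. Lemma \ref{lem:gap} (2) gives $n_0$.

In the situation of (2), take a quotient $\cC$ with $\delta(\cC)<0$.
Dividing by $\cC_{\mathrm{tor}}$, we may assume that $\tau_*\cC$ is torsion
free. As $(\tau_*\cC)(n_0)$ is globally generated, the summands of
$\tau_*\cC$ on a general line have degree at least $-n_0$.
The sum of these degrees is at most $r(\cC)\mu$.
So, after enlarging $b$, all such $\tau_*\cC$ lie in $\sS_d(b)$ as well.
Both inequalities now follow, for large $n$, from Lemma \ref{lem:gap}
applied to the polynomials $Q=jP/r$, $0\leq j\leq r$.
\end{proof}

A coarse moduli scheme of a functor is an $S$-scheme with a transformation
from the functor which is universal among transformations to $S$-schemes
and bijective on $k$-points for every geometric point $\Spec k\to S$.

\begin{theorem}\label{thm:exists}
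The functor $\overline{\cM}$ has a coarse moduli scheme $\overline{M}$, and
an open subscheme $M\subset\overline{M}$ is a coarse moduli scheme of $\cM$.
\end{theorem}

Fix $n_0$ and $n$ as in Proposition \ref{prop:sections}, and put
$W=\cO_S^{\oplus P(n)}$ and $G=SL(W)$.
Let $Z$ be the Quot scheme of quotient modules of $W\otimes\cA(-n)$ with
Hilbert polynomial $P$.
Stability of the kernel under $\cA$ is a closed condition on the usual Quot
scheme, so Quot schemes of modules are projective.
For $z\in Z(k)$ let $\cE_z$ be the quotient, and for a subspace
$W'\subset W_k$ let $\cE_z(W')$ be the image of $W'\otimes\cA(-n)$ in it.

The pairs $(z,W')$ are parametrized by a scheme of finite type over $S$.
By flattening stratification and Serre vanishing, only finitely many
Hilbert polynomials $P_{\cE_z(W')}$ occur, and we can fix $m\gg n$ with the
following properties.
The scheme $Z$ is a closed subscheme of the Grassmannian of rank $P(m)$
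quotients of $W\otimes A_{m-n}$.
For every $\cF=\cE_z(W')$, the sheaf $\cF(m)$ has no higher cohomology and
$H^0(\cF(m))$ is the image of $W'\otimes A_{m-n}$.
Finally, each polynomial
\[
 w_z(W'):=P(n)\cdot P_{\cE_z(W')}-\dim W'\cdot P
\]
has the same sign (positive, zero or negative) as its value at $m$.

We linearize the action of $G$ by the Pl\"ucker bundle and use the
following general facts from GIT.
\begin{itemize}
\item[(G1)] The semistable points of the geometric fibers of $Z$ form an
 open subscheme $Z^{ss}$. There is an invariant surjection
 $\phi:Z^{ss}\to Z^{ss}/\!/G$ to a projective $S$-scheme, which sends
 invariant closed sets to closed sets and is a categorical quotient over
 each open subscheme of the target
 (\cite{seshadri}; \cite[Main Theorem]{alper} for arbitrary noetherian $S$).
\item[(G2)] Each fiber of $\phi$ on $k$-points contains exactly one orbit
 which is closed in $Z^{ss}_k$. Every point of the fiber has a limit in
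 this orbit under some one-parameter subgroup
 (\cite{seshadri}, \cite{alper}, \cite[Theorem 1.4]{kempf}).
\item[(G3)] The Hilbert--Mumford criterion on a Grassmannian
 (\cite[Theorem 2.1 and Proposition 4.3]{GIT}, \cite[\S4.4]{H-L}) reads as
 follows here. A one-parameter subgroup defines an increasing filtration
 $(W_i)$ of $W_k$. The limit of $z$ is the associated graded quotient
 $\bigoplus_i\cE_z(W_i)/\cE_z(W_{i-1})$, and the weight is a combination of
 the numbers $w_z(W_i)(m)$ with positive coefficients.
 The weight is zero if the limit is semistable.
 The point $z$ is semistable if and only if $w_z(W')\geq0$ for all $W'$.
\end{itemize}
Let $R\subset Z^{ss}$ be the locus where $\cE_z$ is $n_0$-regular.
It is invariant, and it is open by semicontinuity.

\begin{lemma}\label{lem:R}
A point $z\in Z(k)$ lies in $R$ if and only if $\cE_z$ is semistable and
$W_k\to H^0(\cE_z(n))$ is bijective.
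\end{lemma}

\begin{proof}
Assume the two conditions and let $\cF=\cE_z(W')$.
By Proposition \ref{prop:sections} (1), $\cE_z$ is $n_0$-regular and
\[
 \dim W'\leq h^0(\cF(n))\leq r(\cF)P(n)/r.
\]
If one inequality is strict, then $t^d$ has a positive coefficient in
$w_z(W')$. Otherwise $\delta(\cF)=0$ and $w_z(W')=0$. So $z\in R$.

Conversely, let $z\in R$. The kernel $W'$ of $W_k\to H^0(\cE_z(n))$ has
$w_z(W')=-\dim W'\cdot P$, so it is zero. Both spaces have dimension $P(n)$,
so the map is bijective.
If $\cE_z$ is not semistable, take $\cC$ as in
Proposition \ref{prop:sections} (2) and now let $W'$ be the kernel of
$W_k\to H^0(\cC(n))$. Since $\cE_z(W')$ maps to zero in $\cC$,
\[
 \dim W'>(r-r(\cC))P(n)/r\geq r(\cE_z(W'))P(n)/r.
\]
Thus $w_z(W')<0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:saturated}
If $z\in R(k)$ and $z'\in Z^{ss}(k)$ have the same image under $\phi$, then
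$z'\in R(k)$ and $\cE_{z'}$ is $S$-equivalent to $\cE_z$.
\end{lemma}

\begin{proof}
Take a one-parameter subgroup under which $z$ has a limit $z_0$ in the
closed orbit. By (G3) all $w_z(W_i)$ vanish, so $\delta(\cE_z(W_i))=0$.
Therefore $\cE_{z_0}=\bigoplus_i\cE_z(W_i)/\cE_z(W_{i-1})$ is semistable and
$S$-equivalent to $\cE_z$. In particular it is $n_0$-regular, so $z_0\in R$.
The closure of the orbit of $z'$ contains $z_0$, hence $z'\in R$.
The same argument for $z'$ shows that $\cE_{z'}$ is $S$-equivalent to
$\cE_{z_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exists}]
For $z\in R(k)$, the module $\cE_z$ fails to be stable exactly when it has
a quotient with Hilbert polynomial $jP/r$ for some $0<j<r$.
By the properness of Quot schemes, the stable locus $R^s\subset R$ is open.
By Lemma \ref{lem:saturated}, $R$ and $R^s$ are unions of fibers of $\phi$.
By (G1),
\[
 \overline{M}:=\phi(R)\quad\text{and}\quad M:=\phi(R^s)
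\]
are open in $Z^{ss}/\!/G$ and are categorical quotients of $R$ and $R^s$.

Let $\cE$ be a \emph{family} over $T$, by which we mean a flat module whose
geometric fibers are semistable with Hilbert polynomial $P$.
By regularity, the direct image of $\cE(n)$ on $T$ is locally free of rank
$P(n)$, commutes with base change and generates $\cE(n)$.
By Lemma \ref{lem:R}, a local frame gives a local morphism to $R$.
The map $\phi$ is $GL(W)$-invariant, since scalars act trivially on $Z$ and
$\mathbf{G}_m\times G\to GL(W)$ is faithfully flat.
So the composites with $\phi$ glue to a morphism
$c(\cE):T\to\overline{M}$, compatible with base change.

Suppose that $\cE$ has a finite increasing filtration $(\cE_j)_{j\geq0}$
whose quotients are flat with semistable fibers.
The Rees module $\bigoplus_j\cE_jx^j\subset\cE[x]$ is a family over
$\mathbf{A}^1_T$. It is the pull-back of $\cE$ where $x\neq0$, and it is
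$\mathrm{gr}\,\cE$ at $x=0$.
The locus $x\neq0$ is schematically dense and $\overline{M}$ is separated
over $S$, so $c(\cE)=c(\mathrm{gr}\,\cE)$.

For an object $E\in\cD_T$ as in Definition \ref{def:functor}, glue the
morphisms $c(\Psi(E_U))$ over the small open sets $U\subset T$.
The result is unchanged by a line bundle on $T$.
It is also unchanged by passing to a graded object, because $\Psi$ turns the
chain $(E_j)$ into a filtration as above.
We obtain a transformation $\overline{\cM}\to\overline{M}$.
By Proposition \ref{prop:equivalence}, $\overline{\cM}(k)$ is the set of
$S$-equivalence classes of semistable modules with Hilbert polynomial $P$.
It maps onto $\overline{M}(k)$ by (G1), and injectively by
Lemma \ref{lem:saturated}.

Let $\overline{\cM}\to M'$ be any transformation to an $S$-scheme.
By Proposition \ref{prop:equivalence} it assigns a morphism $T\to M'$,
compatibly with base change, to each isomorphism class of families over a
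small $T$, and hence by gluing over any $T$.
The universal quotient gives an invariant morphism $R\to M'$, which factors
uniquely through $\overline{M}$.
Every family is locally pulled back from $R$, so this is the required unique
factorization. The same argument applies to $\cM$, $R^s$ and $M$.
\end{proof}

\begin{theorem}\label{thm:projective}
For every noetherian $S$, the scheme $\overline{M}$ is projective over $S$.
\end{theorem}

We deduce this from the following form of Langton's theorem.

\begin{lemma}\label{lem:langton}
Let $\Lambda$ be a discrete valuation ring over $S$ with algebraically
closed residue field and fraction field $K$.
Suppose that a flat module over $\Lambda$ with Hilbert polynomial $P$ has
semistable geometric generic fiber.
Then some flat module with the same generic fiber has semistable special
fiber.
\end{lemma}

\begin{proof}
Let $u$ be a uniformizer, and call a flat module with the given generic
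fiber a model. For a model $\cE$, the function $\delta$ attains a maximum on
the submodules $\cB$ of $\cF=\cE/u\cE$.
Indeed, we need only consider those containing $\cF_{\mathrm{tor}}$.
The sheaves $\tau_*(\cB/\cF_{\mathrm{tor}})$ lie in one torsion free sheaf,
so Proposition \ref{prop:T} (2) applies for each value of $r(\cB)$.
Choose a maximizer $\cB(\cE)$ which is maximal under inclusion, and put
$\cC(\cE)=\cF/\cB(\cE)$. Then
\begin{equation}\label{eq:signs}
 \delta<0\ \text{on nonzero submodules of }\cC(\cE),\qquad
 \delta\geq0\ \text{on quotients of }\cB(\cE).
\end{equation}
By Lemma \ref{lem:slope} and Proposition \ref{prop:T} (2), there is a model
$\cE_0$ for which the pair $(\delta(\cC(\cE)),r(\cC(\cE)))$ is
lexicographically greatest. We show that $\cC(\cE_0)=0$, which implies that
$\cE_0/u\cE_0$ is semistable.

Define inductively $\cC_j=\cC(\cE_j)$ and the model
$\cE_{j+1}=\ker(\cE_j\to\cC_j)$. Multiplication by $u$ induces
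\[
 g_j:\cC_j=\cE_j/\cE_{j+1}\longrightarrow\cE_{j+1}/\cE_{j+2}=\cC_{j+1},
\]
whose cokernel is a quotient of $\cE_{j+1}/u\cE_j=\cB(\cE_j)$.
By \eqref{eq:signs},
\[
 \delta(\cC_{j+1})-\delta(\cC_j)=\delta(\coker g_j)-\delta(\ker g_j)\geq0.
\]
If $\cE_j$ has the greatest pair, this forces $\ker g_j=0$ and
$\delta(\coker g_j)=0$, and then $r(\coker g_j)=0$.
So $\coker g_j$ has Hilbert polynomial zero, $g_j$ is an isomorphism, and
$\cE_{j+1}$ again has the greatest pair. Thus every $g_j$ is an isomorphism.

For $\cN=\cE_0/\cE_l$ it follows that $u^j\cN=\cE_j/\cE_l$ and that
$u^j:\cN/u\cN\to u^j\cN/u^{j+1}\cN$ is bijective for $j<l$.
By the local criterion of flatness, $\cN$ is flat over $\Lambda/u^l$, with
fiber $\cC_0$.
So the Quot scheme of quotient modules of $\cE_0$ with Hilbert polynomial
$P_{\cC_0}$ has a $\Lambda/u^l$-point for every $l$.
Hence $u$ is not nilpotent on this noetherian scheme, and its generic fiber
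is not empty.
The semistability of the geometric generic fiber of $\cE_0$ now gives
$\delta(\cC_0)\geq0$, so $\cC_0=0$ by \eqref{eq:signs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:projective}]
By (G1) it is enough to show that $R$ is closed in $Z^{ss}$.
Let $z\in Z^{ss}$ lie in the closure of $R$.
There are a discrete valuation ring $\Lambda$ with algebraically closed
residue field and a morphism $\Spec\Lambda\to Z^{ss}$ which sends the
generic point into $R$ and the closed point to $z$
\cite[II, 7.1.9 and $0_{\mathrm{III}}$, 10.3.1]{EGA}.
Lemma \ref{lem:langton} gives a family $\cE$ over $\Lambda$ with the same
generic fiber as the pull-back of the universal quotient.
The morphisms $c(\cE)$ and $\Spec\Lambda\to Z^{ss}\to Z^{ss}/\!/G$ agree at
the generic point, so they are equal by separatedness.
Hence $\phi(z)\in\overline{M}$, and $z\in R$ by Lemma \ref{lem:saturated}.
\end{proof}

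\section{Examples}

\begin{example}
Let $X\to S$ be flat and projective, with a relatively very ample line
bundle $\cO_X(1)$ whose positive powers have no higher cohomology on the
fibers. By \cite[Example 5.1]{inaba}, the sheaves $\cO_X(-n)$ form a strict
ample sequence whose semistable objects are the Gieseker semistable sheaves.
So the argument above also constructs the Gieseker--Maruyama--Simpson moduli
space in mixed characteristic, including the proof of boundedness.
\end{example}

\begin{example}
The order of growth in Lemma \ref{lem:point} cannot be improved.
In characteristic $2$, let $q=2^e\geq2$, and let $F$ be the $e$-th Frobenius
pull-back of $T_{\PP^2}$, twisted by $\cO(-3q/2)$. The Euler sequence gives
\[
 0\longrightarrow\cO(-3q/2)\longrightarrow\cO(-q/2)^{\oplus3}
 \longrightarrow F\longrightarrow0.
\]
Hence $c_1(F)=0$, $c_2(F)=3q^2/4$ and $H^0(F)=0$, so $F\in\sT_2(0)$ for
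$r=2$. On every line $F$ splits as $\cO(q/2)\oplus\cO(-q/2)$, so that
$a_1=\sqrt{c_2(F)/3}$.
\end{example}

\end{document}
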